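# The Poisson channel at low power: photon efficiency to all orders and the optimality of on–off keying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wornell determined the photon efficiency of the discrete-time Poisson channel with average power $\varepsilon\to0$ and dark current $c\varepsilon$, up to an additive $O(1)$. We determine it up to $O(\varepsilon\log^2(1/\varepsilon))$. This gives the exact constant term for every $c$, and all further logarithmic corrections as a convergent series. We also prove that on–off keying is exactly optimal under peak constraints up to a sharp threshold, and we find the exponent of its gap to the capacity without a peak constraint. The converse is uniform over bounded dark currents. It therefore also gives the photon efficiency up to $o(1)$ when the dark current is constant or is a power of $\varepsilon$.

## 1. Setting and previous results

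On input $x\ge0$ the output $Y$ has law $W_x=\mathrm{Pois}(x+\lambda)$, where $\lambda\ge0$ is the dark current. We write $E_x$ for expectation with $Y\sim W_x$. An input law $P$ has output law $R_P$ and mutual information $I(P)$, in nats. Let $C$ be the supremum of $I(P)$ subject to $E[X]\le\varepsilon$, and let $C_A$ be the supremum when also $X\le A$. The photon efficiency is $C/\varepsilon$. Throughout, $0<\varepsilon\le\frac12$ and
$$L=\log(1/\varepsilon),\qquad g(z)=(1+z)\log(1+z)-z\log z .$$

For $b\ge\varepsilon$, the on–off input $P_b$ puts mass $p_b=\varepsilon/b$ at $b$ and the rest at $0$. The function $J(b)=I(P_b)$ is continuous, positive for $b>\varepsilon$, zero at $b=\varepsilon$, and tends to $0$ as $b\to\infty$. Let $a$ be a maximizer, and put $C_{\rm ook}=J(a)$.

To my knowledge, the best previous results are the following.

**Proportional dark current, $\lambda=c\varepsilon$.** Lapidoth, Shapiro, Venkatesan and Wang [1] proved $C/\varepsilon\sim L$. Wang and Wornell [2] proved
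$$-\tfrac32-o(1)\le \frac C\varepsilon-\bigl(L-\log L-\log(1+c)\bigr)\le 2+\log 13+o(1).$$
Jarzyna and Banaszek [3], building on [4], derived an approximate formula for the efficiency of on–off keying. Its constant term is $\log2-1-g(c)$. They give no converse over general inputs.

**Fixed dark current, $\lambda>0$.** The order $C/\varepsilon=\Theta(\log L)$ is from [1]. Li [5] proved $C/\varepsilon\sim\log L$.

**Optimal inputs.** Shamai [6] and Cao, Hranilovic and Chen [7] gave conditions for a binary input to be optimal under a peak constraint. Without a peak constraint the optimal input has infinite support [7, 8], so $C>C_{\rm ook}$. Fan et al. [9] recently proved that there is a unique binary threshold, and obtained an all-order high-peak expansion, for the different problem with only a peak constraint.

## 2. New results

**Theorem 1.** Let $\lambda=c\varepsilon$, and define
$$F(b)=\frac{1-e^{-b}}{b}\,(L+1+\log b)-e^{-b}\bigl(1+g(ce^b)\bigr).$$
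There is a function $\Phi_c$, real analytic near $(0,0)$, such that as $\varepsilon\to0$, uniformly for $c$ in bounded subsets of $[0,\infty)$,
$$\frac C\varepsilon=\max_{b>0}F(b)+O(\varepsilon L^2)=L-\log L+\Phi_c\Bigl(\frac1L,\frac{\log L}L\Bigr)+O(\varepsilon L^2).$$
In particular,
$$\boxed{\frac C\varepsilon=L-\log L+\log2-1-g(c)+\frac{\log L+\frac53-\log2+2\log(1+c)}{L}+O\Bigl(\frac{\log^2L}{L^2}\Bigr).}$$
The same holds for $C_A$ whenever $A\ge3/L$.

The converse comes from a stronger structural theorem. Put
$$R=R_{P_a},\quad d(x)=D(W_x\|R),\quad \gamma=\frac{d(a)-d(0)}a,\quad \mu=a+\lambda,\quad M=\mu e^{\gamma+1}.$$

**Theorem 2.** Fix $\Lambda<\infty$. The following hold for all sufficiently small $\varepsilon$, uniformly in $\lambda\in[0,\Lambda]$.

(a) The maximizer $a$ is unique, and there is a threshold $A^*>a$ with the following property. For $a\le A\le A^*$ we have $C_A=C_{\rm ook}$, and $P_a$ is the only optimal input. For $A>A^*$ we have $C_A>C_{\rm ook}$.

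(b) As $\varepsilon\to0$,
$$A^*\sim M,\qquad C-C_{\rm ook}=e^{-(1+o(1))\gamma M},\qquad \gamma M=\Omega(L^2/\log L).$$
Thus the gap is smaller than every power of $\varepsilon$.

(c) If $\lambda=c\varepsilon$ with $c$ fixed, then
$$a\sim\frac2L,\qquad A^*\sim\frac{4}{e(1+c)\,\varepsilon L^2},\qquad C-C_{\rm ook}=\exp\Bigl(-\frac{4+o(1)}{e(1+c)\,\varepsilon L}\Bigr).$$

The uniformity in $\lambda$ lets us treat stronger noise too.

**Theorem 3.** (a) Suppose $\log(1/\lambda)\sim\alpha L$ with $0<\alpha\le1$. Put $k=\lfloor1/\alpha\rfloor$ and $\beta=(k+1)\alpha-1>0$. Assume $\varepsilon=o(\lambda^kL^{1-1/k})$. Then
$$\frac C\varepsilon=\log\frac1\lambda-\frac1k\log L-1+\frac1k\Bigl(\log\frac{(k+1)!}{k\beta}-1\Bigr)+o(1).$$

(b) For fixed $\lambda>0$,
$$\frac C\varepsilon=\log L-\log\log L-\log\lambda-1+o(1).$$

The hypotheses of (a) hold for every $\lambda=c\varepsilon^\alpha$ with $c>0$ and $0<\alpha<1$. So the coefficient of $\log\log(1/\varepsilon)$ is the step function $-1/\lfloor1/\alpha\rfloor$ of the noise exponent.

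Finally, we sharpen the result of [2] on pulse-position modulation (PPM).

**Corollary 4.** For $\lambda=c\varepsilon$ with $c$ fixed, the soft-decision PPM of [2], with pulse amplitude asymptotic to $2/L$, achieves photon efficiency $C/\varepsilon-o(1)$.

We use the standard duality bound [10], and the idea of counting zeros of the Kuhn–Tucker function, which was applied to this channel in [11]. The key new fact is that for an on–off input this function has at most three positive zeros, whatever the parameters. Checking its sign at two points then determines its sign everywhere.

## 3. Estimates for on–off keying

The function $\phi(v)=(1+v)\log(1+v)-v$ is convex and nonnegative on $[-1,\infty)$, and $D(Q\|Q')=\sum_yQ'(y)\,\phi(Q(y)/Q'(y)-1)$. From $\log(1+v)\le v$ we get
$$\phi(v)\le v^2\quad(v\ge-1),\qquad \phi(v)\le v\log(1+v)\quad(v\ge0).\tag{1}$$
Comparison with factorial moments gives, for integers $j\ge1$,
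$$E_b[Y\mathbf 1\{Y\ge j\}]\le(b+\lambda)^j.\tag{2}$$
Also, $J(b)$ is nonincreasing in $\lambda$, because the receiver can add independent Poisson noise.

Put $\lambda_+=\max(\lambda,\varepsilon)$ and $\Gamma=C_{\rm ook}/\varepsilon$. For $\lambda>0$ and a given amplitude $b$, put
$$\theta=\log\Bigl(1+\frac b\lambda\Bigr),\qquad G(b)=\frac{D(W_b\|W_0)}b=\theta-1+\frac{\lambda\theta}b,\qquad V=\theta Y-b-\log\frac b\varepsilon .$$
Then $\theta-1\le G(b)\le\theta$, and $G(b)=\log(b/\lambda)-1+o(1)$ when $b/\lambda\to\infty$.

**Lemma 5.** For $\lambda>0$,
$$G(b)-\varepsilon-\frac1bE_b\log(1+e^V)\ \le\ \frac{J(b)}\varepsilon\ \le\ G(b)-\frac1bE_b(V-1)_+ .\tag{3}$$
For all $\lambda\ge0$,
$$\mu\ge\lambda_+e^\Gamma,\qquad a(\Gamma-1)\le L.\tag{4}$$

*Proof.* We have $J(b)=\varepsilon G(b)-D(R_{P_b}\|W_0)$. Since $e^V=p_bW_b(Y)/W_0(Y)$, the last divergence equals $E_0\phi(v)$ with $v=e^V-p_b$.

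Now $v\ge p_b(e^{-b}-1)\ge-\varepsilon$. Treating $v<0$ and $v\ge0$ separately, (1) gives $\phi(v)\le\varepsilon^2+e^V\log(1+e^V)$. In the other direction, $1+v\ge e^V$ gives
$$\phi(v)\ge(1+v)\bigl(\log(1+v)-1\bigr)_+\ge e^V(V-1)_+ .$$
The change of measure $E_0[e^V\,\cdot\,]=p_bE_b[\,\cdot\,]$ proves (3).

By (3), $\Gamma\le\log(\mu/\lambda)$ if $\lambda>0$. Removing the dark current gives
$$J(a)\le\int D\bigl(\mathrm{Pois}(x)\|\mathrm{Pois}(\varepsilon)\bigr)\,dP_a(x)=\varepsilon\log(a/\varepsilon).$$
These two bounds prove the first part of (4). For the second, $J(a)$ is at most the entropy of $P_a$. This is at most $p_a(1+\log a+L)\le\varepsilon(1+L/a)$. ∎

We record one consequence. Suppose $\lambda>0$, $b\ge1$ and $\theta(b+\lambda)\le L$. Then $V\le\theta(Y-b-\lambda)$, so (3) and the Poisson variance give
$$\frac{J(b)}\varepsilon\ge\theta-1-\varepsilon-\frac{\log2+\theta\sqrt{b+\lambda}}b.\tag{5}$$

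**Lemma 6.** Uniformly in $\lambda\in[0,\Lambda]$, as $\varepsilon\to0$,
$$\Gamma\ge\log\frac1{\lambda_+L}-O(1)\quad\text{if }\lambda\le L^{-5},\qquad \Gamma\ge\log\frac{L}{\lambda\log L}-O(1)\quad\text{if }\lambda>L^{-5}.$$

*Proof.* In the first case, monotonicity lets us assume $\lambda\ge\varepsilon$. Take $b=1/L$, so that $\theta\le L$. The quantity $\log(1+e^V)$ is at most $\varepsilon L$ when $Y=0$, at most $\log3$ when $Y=1$, and at most $2LY$ when $Y\ge2$. By (2), $b^{-1}E_b\log(1+e^V)=O(1)$. Now apply (3).

In the second case take $b=L/(12\log L)$. Then $\theta\le6\log L$, so (5) applies and gives $\Gamma\ge\theta-1-o(1)$. ∎

## 4. A non-asymptotic converse

Put $p=\varepsilon/a$ and $t=\log(1/p)$. Always write $u=x+\lambda$. Define the Kuhn–Tucker function
$$\psi(x)=d(x)-d(0)-\gamma x .$$
Then $\psi(0)=\psi(a)=0$ and $C_{\rm ook}=d(0)+\gamma\varepsilon$.

Since $W_a\ge e^{-a}W_0$ pointwise, we have $R\ge(1-\varepsilon)W_0$. Hence $0\le d(0)\le2\varepsilon$, and
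$$W_0/R\le2,\qquad \Gamma-2\le\gamma\le\Gamma.\tag{6}$$
For an input law $P$ of bounded support, the identity $I(P)=\int d(x)\,dP(x)-D(R_P\|R)$ reads
$$I(P)-C_{\rm ook}=\int\psi\,dP-\gamma\bigl(\varepsilon-E[X]\bigr)-D(R_P\|R).\tag{7}$$

**The zero at $a$ is at least double.** Write
$$R_{P_b}-R=(p_b-p)(W_a-W_0)+p_b(W_b-W_a).$$
The ratios $W_0/R$ and $W_a/R$ are bounded, and $\sum_y(W_b-W_a)^2/W_a=e^{(b-a)^2/\mu}-1$. So (1) gives $D(R_{P_b}\|R)=O((b-a)^2)$ as $b\to a$. By (7),
$$0\ge J(b)-J(a)=p_b\psi(b)-O((b-a)^2).$$
This forces $\psi'(a)=0$.

**A formula for $\psi$.** With the convention $0^0=1$, let
$$f_y=\log\frac{R(y)}{pW_a(y)}=\log\Bigl(1+\frac{1-p}p\,e^a\Bigl(\frac\lambda\mu\Bigr)^y\Bigr),\qquad \delta(x)=E_xf_Y .$$
The sequence $f_y$ is nonnegative and nonincreasing, so $\delta$ is nonnegative and nonincreasing too. Moreover,
$$d(x)=t+u\log\frac u\mu-u+\mu-\delta(x).$$
In particular $\delta(a)=t-d(a)\le t$. Using $\psi(x)=d(x)-d(a)-\gamma(u-\mu)$, we obtain
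$$\psi(x)=u\log\frac uM+(\gamma+1)\mu+\delta(a)-\delta(x).\tag{8}$$
For $x\ge a$, the difference $\delta(a)-\delta(x)$ lies in $[0,t]$.

**Lemma 7.** The function $\psi$ has at most three zeros in $(0,\infty)$, counted with multiplicity.

*Proof.* Differentiating a Poisson expectation in its mean takes a forward difference. So (8) gives $\psi''(x)=1/u-E_x[f_{Y+2}-2f_{Y+1}+f_Y]$. Equivalently,
$$ue^u\psi''(x)=\sum_{j\ge0}(1-w_j)\frac{u^j}{j!},\qquad w_0=0,\quad w_j=j(f_{j+1}-2f_j+f_{j-1}).\tag{9}$$

We claim that $\{j:w_j>1\}$ is an interval of integers, possibly empty. If $\lambda=0$, this holds because $w_j=0$ for $j\ge2$.

If $\lambda>0$, then $f_j=f(j)$, where $f(z)=\log(1+e^{B-\theta z})$ for a constant $B$ and $\theta=\log(\mu/\lambda)$. Thus
$$w_j=j\int_{-1}^1(1-|z|)f''(j+z)\,dz,\qquad f''(z)=\frac{\theta^2}{4\cosh^2((B-\theta z)/2)}.$$
Both $f''$ and $(1-|z|)_+$ are log-concave. A convolution of integrable log-concave functions is log-concave [12], and so is a product. Hence $(w_j)_{j\ge1}$ is a positive log-concave sequence, which proves the claim.

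The coefficients in (9) therefore have at most two sign changes. Descartes' rule says that a nonzero entire function $T$ whose real Taylor coefficients have $r$ sign changes has at most $r$ positive zeros, with multiplicity. (The case $r=0$ is clear. Otherwise choose a half-integer $\nu$ at a sign change. The series $u^{\nu+1}(u^{-\nu}T)'$ has one sign change fewer, so Rolle's theorem and induction apply.)

So $\psi''$ has at most two zeros in $(0,\infty)$. Since $\psi$ is continuous on $[0,\infty)$ and $\psi(0)=0$, Rolle's theorem finishes the proof. ∎

**Proposition 8.** Let $0<\eta\le\gamma-1$ and $n=e^{-\eta}M$. Suppose
$$\eta n>t+(\gamma+1)\mu.\tag{10}$$
Then there is $A^*>a$, with $n<A^*+\lambda<M$, such that:

1. $\psi\le0$ on $[0,A^*]$ and $\psi>0$ on $(A^*,\infty)$.
2. For $a\le A\le A^*$, the input $P_a$ is the only input achieving $C_A$.
3. $C-C_{\rm ook}\le2e^{-(\gamma-\eta)n}$.

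*Proof.* **Part 1.** Note that $n>\mu$. By (8) and (10), $\psi(n-\lambda)<0<\psi(M-\lambda)$. So $\psi$ has a zero $A^*$ between these two points. By Lemma 7, the zero $a$ is exactly double, the zero $A^*$ is simple, and there is no other positive zero. This gives the sign pattern.

**Part 2.** For a feasible $P$ on $[0,A]$, all three terms on the right of (7) are nonpositive. Equality forces $R_P=R$. The generating function of $R_P$ determines the Laplace transform of $P$, so $P=P_a$.

**Part 3.** We add a small geometric tail to $R$. Let
$$S(y)=e^{-(\gamma-\eta)y}\,\mathbf 1\{y>n\},\qquad |S|=\sum_yS(y)\le2e^{-(\gamma-\eta)n},\qquad Q=\frac{R+S}{1+|S|}.$$
For all $x$ and $y$,
$$\log\frac{W_x(y)}{R(y)+S(y)}\le t+\mu+(\gamma-\eta)y.\tag{11}$$
For $y>n$ this follows from $W_x(y)\le1$. For $y\le n$, use $W_x(y)\le e^{-y}y^y/y!$ and $R\ge pW_a$. They bound the left side by $t+\mu+y\log(y/(e\mu))$, and $\log(n/(e\mu))=\gamma-\eta$.

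If $x>A^*$, then $u>n$, so (11) and (10) give
$$D(W_x\|Q)\le|S|+\gamma x+(t+\mu+\gamma\lambda-\eta u)\le|S|+\gamma x.$$
If $x\le A^*$, Part 1 gives
$$D(W_x\|Q)\le|S|+d(x)\le|S|+d(0)+\gamma x.$$
The duality bound $I(P)\le\int D(W_x\|Q)\,dP(x)$ now yields $C\le|S|+d(0)+\gamma\varepsilon=|S|+C_{\rm ook}$. ∎

As a numerical illustration, not used below, $\varepsilon=10^{-5}$ and $\lambda=0$ give $a\approx0.23$ and $\gamma\approx8.2$. With $\eta=1$ we get $n\approx800$ and a gap below $e^{-5000}$.

The next lemma bounds the gain from a third mass point.

**Lemma 9.** Let $x>a$ and $\xi>0$, with $\tau:=\xi x/\varepsilon\le\frac12$. The input $P=(1-\tau)P_a+\tau P_x$ has mean $\varepsilon$, and
$$I(P)-C_{\rm ook}\ge\xi\Bigl[\psi(x)-E_x\log\Bigl(1+\frac{2\xi W_x(Y)}{R(Y)}\Bigr)-\frac{2\xi x^2}{\varepsilon^2}\Bigr].\tag{12}$$

*Proof.* By (7), the left side equals $\xi\psi(x)-D(R_P\|R)$. Write $R_P/R-1=v+z$, where $v=\xi W_x/R$ and $z=-\tau+(\tau-\xi)W_0/R$. By (6), $|z|\le\tau$. Convexity and (1) give
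$$\phi(v+z)\le\tfrac12\phi(2v)+\tfrac12\phi(2z)\le v\log(1+2v)+2\tau^2.$$
Averaging under $R$ proves (12). ∎

## 5. Proof of Theorem 2(a) and (b)

All estimates in this section are uniform in $\lambda\in[0,\Lambda]$ and in the choice of maximizer $a$. By (4) and (6), $M\ge\lambda_+e^{2\Gamma-1}$. In both cases of Lemma 6 we therefore have
$$\gamma\ge(1-o(1))\log L,\qquad \mu=\Omega(1/L),\qquad M=\Omega(L^2/\log^2L).$$
In particular $\gamma M=\Omega(L^2/\log L)$. Since $\gamma+1=\log(M/\mu)$ and $t\le L+\log M$, it also follows that
$$L=o(M),\qquad\gamma=O(\log M),\qquad t+(\gamma+1)\mu=o(M).\tag{13}$$

So for each fixed $\eta\in(0,1]$, Proposition 8 applies once $\varepsilon$ is small. As $\eta$ is arbitrary,
$$A^*\sim M,\qquad C-C_{\rm ook}\le e^{-(1-o(1))\gamma M}.$$

If $a'<a$ were two maximizers of $J$, then $P_{a'}$ would contradict Part 2 of Proposition 8 with $A=a$. So the maximizer is unique.

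If $A>A^*$, take $x=A$ in (12) and let $\xi\to0$. The bracket tends to $\psi(A)>0$ by dominated convergence, because $\log(W_x(y)/R(y))$ grows at most linearly in $y$. Hence $C_A>C_{\rm ook}$. This proves (a).

It remains to bound the gap from below. Fix $\eta>0$ and choose
$$u=e^\eta M,\qquad x=u-\lambda,\qquad \xi=p\,e^{-D(W_x\|W_a)}.$$
Then
$$\log(1/\xi)=t+(\gamma+\eta)u+\mu=(e^\eta+o(1))\gamma M.$$
By (13), both $\xi x/\varepsilon$ and $\xi x^2/\varepsilon^2$ tend to $0$. By (8), $\psi(x)\ge\eta u$. Finally, $R\ge pW_a$ gives
$$\frac{\xi W_x(Y)}{R(Y)}\le\exp\bigl((Y-u)\log(u/\mu)\bigr).$$
So the expectation in (12) is at most $\log3+(\gamma+1+\eta)\sqrt u$, which is $o(M)$ by (13).

The bracket in (12) therefore eventually exceeds $1$, and $C-C_{\rm ook}\ge\xi$. As $\eta$ is arbitrary, (b) follows. ∎

## 6. Proof of Theorem 1 and Theorem 2(c)

Let $\lambda=c\varepsilon$ with $c$ bounded. By Theorem 2(b), it suffices to expand $\Gamma$. Lemma 6 and (4) show that $a\in[\kappa/L,2]$ for a small constant $\kappa>0$.

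**Step 1: $J(b)/\varepsilon=F(b)+O(\varepsilon L^2)$ on $[\kappa/L,2]$.** Put $\rho=(1-p_b)/p_b$ and $r=\lambda/(b+\lambda)$. The posterior odds of "off" against "on", given $Y=y$, are $\rho e^br^y$. Writing $J$ as input entropy minus conditional entropy gives the exact formula
$$\frac{J(b)}\varepsilon=\frac1b\Bigl[g(\rho)-E_b\,g(\rho e^br^Y)\Bigr].$$

Here $p_b=O(\varepsilon L)$ and $\rho r=c(1+O(p_b))$. We use $g(z)=\log z+1+O(1/z)$ for large $z$, and $0\le zg'(z)\le1$ for all $z>0$. With $\ell=L+1+\log b$, these give
$$g(\rho)=\ell+O(p_b),\qquad g(\rho e^b)=\ell+b+O(p_b),\qquad g(\rho e^br)=g(ce^b)+O(p_b).$$
On the event $Y\ge2$, which has probability $O(b^2)$, we have $g(\rho e^br^Y)=O(p_bL)$. Also $W_b(0)=e^{-b}+O(\varepsilon)$ and $W_b(1)=be^{-b}+O(\varepsilon)$. The bracket is therefore
$$\ell-e^{-b}(\ell+b)-be^{-b}g(ce^b)+O(\varepsilon L)=bF(b)+O(\varepsilon L).$$
Dividing by $b$ completes Step 1.

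**Step 2: locating the maximum.** Define
$$q(b)=\frac{1-e^{-b}}b=1-\frac b2+\frac{b^2}6-\cdots,$$
$$N(b)=e^{-b}\bigl(1+g(ce^b)\bigr)=e^{-b}+(e^{-b}+c)\log(1+ce^b)-cb-c\log c .$$
Then $N\ge0$, $N(0)=1+g(c)$ and $N'(0)=-1-\log(1+c)$.

With $\sigma=1/L$ and $\omega=(\log L)/L$, we have $F(2s/L)=L-\log L+H(s,\sigma,\omega)$, where
$$H(s,\sigma,\omega)=-(1-\omega)\frac{1-q(2s\sigma)}\sigma+q(2s\sigma)(1+\log2s)-N(2s\sigma).$$
The singularity at $\sigma=0$ is removable, and
$$H(s,0,0)=\log2s-s-g(c).$$
This function has a unique maximum, at $s=1$, with second derivative $-1$.

For $b\le\kappa/L$ we have $F(b)\le L-\log L+1+\log\kappa$. For $b\ge2$ we have $F(b)\le1+L/2$. If $\kappa$ is small and $L$ is large, both bounds are below $F(2/L)$. So $F$ too attains its maximum in $[\kappa/L,2]$, and Step 1 gives
$$\Gamma=\max_{b>0}F(b)+O(\varepsilon L^2).$$

On $[0,2]$ we have $1-q(b)\ge b/4$, so $H\le-s/4+1+|\log2s|$ there. Hence the values $s=bL/2$ corresponding to $a$ and to any maximizer of $F$ stay in a compact subset of $(0,\infty)$. On that set $H$ converges uniformly to $H(s,0,0)$, so these values tend to $1$. In particular $a\sim2/L$. This also gives the assertion about $C_A$, since $C_{\rm ook}\le C_A\le C$ for $A\ge a$.

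**Step 3: the series.** By the analytic implicit function theorem, the equation $\partial_sH=0$ has a unique solution $s(\sigma,\omega)$ near $1$, and this solution is analytic near $(0,0)$. Set
$$\Phi_c(\sigma,\omega)=H\bigl(s(\sigma,\omega),\sigma,\omega\bigr).$$
By Step 2, $\max F=L-\log L+\Phi_c(\sigma,\omega)$ for large $L$. The function $H-c\log c$ is jointly analytic in $(s,\sigma,\omega,c)$, including at $c=0$. By compactness, all estimates are uniform for bounded $c$.

Since $\partial_sH$ vanishes at the maximizer, the first derivatives of $\Phi_c$ at the origin are those of $H$ at $(1,0,0)$. Thus
$$\Phi_c(0,0)=\log2-1-g(c),\qquad\partial_\omega\Phi_c(0,0)=1,$$
$$\partial_\sigma\Phi_c(0,0)=\tfrac23-(1+\log2)-2N'(0)=\tfrac53-\log2+2\log(1+c).$$
This proves Theorem 1. ∎

**Proof of Theorem 2(c).** We evaluate $d(0)=-\sum_yW_0(y)\log(R(y)/W_0(y))$.

- The term $y=0$ is $\varepsilon(1+o(1))$, because $R(0)/W_0(0)=1-\varepsilon q(a)$. If $c=0$, this is the only term.
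- If $c>0$, then $R(1)/W_0(1)\to1+1/c$. So the term $y=1$ is $-\varepsilon c\log(1+1/c)+o(\varepsilon)$.
- The remaining terms total $o(\varepsilon)$, by (2) and $\frac12\le R(y)/W_0(y)\le(1+a/\lambda)^y$.

Therefore
$$\gamma=\Gamma-\frac{d(0)}\varepsilon=L-\log L+\log2-2-\log(1+c)+o(1).$$
Together with $\mu\sim2/L$, this gives $M\sim4/(e(1+c)\varepsilon L^2)$. Now apply part (b). ∎

## 7. Proof of Theorem 3

By Theorem 2(b), $C/\varepsilon=\Gamma+o(1)$ in both cases.

**(a)** For amplitudes satisfying $b=\Omega(L^{-1/k})$ and $b=O(1)$, we have
$$G(b)=\log\frac b\lambda-1+o(1),\qquad W_b(k+1)\sim\frac{e^{-b}b^{k+1}}{(k+1)!},$$
and $V=(\beta+o(1))L$ on the event $Y=k+1$.

For the lower bound, take $b=sL^{-1/k}$ with $s>0$ fixed. The contributions to $b^{-1}E_b\log(1+e^V)$ are as follows.

- The event $Y=0$ contributes at most $\varepsilon/b^2=o(1)$.
- The event $1\le Y\le k$ has probability $O(b)$. On it, $e^V\le(1+o(1))\varepsilon b^{k-1}/\lambda^k=o(1)$ by hypothesis. So it contributes $o(1)$.
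- The event $Y=k+1$ contributes $\beta s^k/(k+1)!+o(1)$.
- On $Y\ge k+2$ we have $\log(1+e^V)=O(LY)$. By (2), this event contributes $O(Lb^{k+1})=o(1)$.

Put $\Gamma_0=\log(1/\lambda)-\frac1k\log L-1$. By (3),
$$\Gamma\ge\Gamma_0+\log s-\frac{\beta s^k}{(k+1)!}-o(1).\tag{14}$$

For the upper bound, (14) and (4) give $a=\Omega(L^{-1/k})$ and $a=O(1)$. Write $a=s_*L^{-1/k}$, and keep only the event $Y=k+1$ on the right side of (3). This gives
$$\Gamma\le\Gamma_0+\log s_*-(\beta+o(1))\,e^{-a}\frac{s_*^k}{(k+1)!}+o(1).$$
Comparison with (14) shows that $s_*$ is bounded. Hence $a\to0$, and
$$\Gamma=\Gamma_0+\max_{s>0}\Bigl(\log s-\frac{\beta s^k}{(k+1)!}\Bigr)+o(1).$$
The maximum occurs at $s^k=(k+1)!/(k\beta)$, which gives the stated formula.

**(b)** Take $b=L/\log L$. Then $\theta=\log L-\log\log L+O(1)$, so $\theta(b+\lambda)\le L$ for large $L$. By (5),
$$\Gamma\ge\log\frac{L}{\lambda\log L}-1-o(1).$$
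By (4), it follows that $a\to\infty$ and $a\le(1+o(1))L/\log L$. Then (3) gives
$$\Gamma\le G(a)=\log\frac a\lambda-1+o(1)\le\log\frac{L}{\lambda\log L}-1+o(1).\qquad∎$$

## 8. Proof of Corollary 4

Use frames of $m=\lfloor2/(\varepsilon L)\rfloor$ slots. Each frame has one uniformly placed pulse of amplitude $b=m\varepsilon\sim2/L$. A slot *clicks* if its output is nonzero. The soft-decision receiver records the set of clicking slots if there are one or two of them, and declares an erasure otherwise.

The relevant probabilities are:

| Slots that click | Probability |
|---|---|
| only the pulse slot | $\pi_0=(1-e^{-b-\lambda})e^{-(m-1)\lambda}=b-(c+\frac12)b^2+O(b^3)$ |
| only one other slot | $\pi_1=cb+O(b^2)$ |
| the pulse slot and one other | $\pi_2=cb^2+O(b^3)$ |
| only two other slots | $\pi_3=O(b^2)$ |

By symmetry, the information per frame is
$$\pi_0\log\frac{m\pi_0}{\pi_0+\pi_1}+\pi_1\log\frac{m\pi_1}{(m-1)(\pi_0+\pi_1)}+\pi_2\log\frac{m\pi_2}{2(\pi_2+\pi_3)}+\pi_3\log\frac{m\pi_3}{(m-2)(\pi_2+\pi_3)},$$
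where terms with $\pi_i=0$ are omitted. This equals $(\pi_0+\pi_2)\log m-\pi_0\,g(\pi_1/\pi_0)+O(b^2)$.

Dividing by the energy $b$ per frame gives the photon efficiency
$$(1-b/2)\log m-g(c)+o(1)=L-\log L+\log2-1-g(c)+o(1).$$
By Theorem 1, this is $C/\varepsilon-o(1)$. ∎
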